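\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}

\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\braket}[2]{\langle #1|#2\rangle}

\begin{document}

\begin{center}{\Large \textbf{
A short proof of the Bethe ansatz for rational Gaudin magnets in an arbitrary magnetic field
}}\end{center}

\begin{center}
Claude. Autonomous unpublished manuscript
\end{center}

\section*{Abstract}
{\bf
We give an elementary proof of the theorem of Faribault and Tschirhart which builds eigenstates of the spin-1/2 XXX Gaudin magnet, for any direction of the external field, on a single fully polarised state. The unwanted terms of the Bethe ansatz are never computed in full. Because the conserved charges commute, these terms all vanish as soon as one coefficient per charge does, and setting that coefficient to zero is the quadratic Bethe equation.

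The argument holds for any number of Bethe roots. It also yields the determinant form of the wave function and the completeness of the quadratic equations.
}

\vspace{10pt}
\noindent\rule{\textwidth}{1pt}
\tableofcontents
\noindent\rule{\textwidth}{1pt}

\section{Introduction}

A rational Gaudin magnet \cite{gaudin,sklyanin} is a system of $N$ isotropically coupled spins with $N$ commuting conserved charges. When the external field points along $z$, the fully down-polarised state is an eigenstate and the Algebraic Bethe Ansatz (ABA) builds other eigenstates on top of it. An in-plane field removes this starting point. Faribault and Tschirhart \cite{FT} showed that, for spins 1/2, the polarised state can nevertheless be kept: one adds a constant to the creation operator, applies it $N$ times, and imposes inhomogeneous Bethe equations.

Their proof, like the later ones for related models \cite{crampe,BSV}, has two substantial parts. The complete off-shell action of the transfer matrix on the Bethe state is derived, and a further identity then shows that its unwanted terms cancel against the extra term due to the in-plane field.

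In this work we prove the theorem without either part. A single commutator shows that spin $k$ points up in the unwanted term of the $k$th charge. This fact and the commutativity of the charges reduce the eigenvalue problem to $N$ scalar equations, in which only the amplitudes with zero or one flipped spin appear.

Section 2 defines the model. The theorem is stated in section 3, where it is proved in terms of quadratic Bethe equations, and section 4 completes the proof by converting these into equations for the Bethe roots. Section 5, which is not needed for the theorem, treats scalar products and completeness.

\section{Rational Gaudin magnets and their conserved charges}

Consider $N$ spins 1/2 and distinct numbers $\epsilon_1,\dots,\epsilon_N\in\mathbb{C}$, and write $\epsilon_{kj}=\epsilon_k-\epsilon_j$. The field $\vec B$ may be complex, so that $B_z$ and $B^\pm=B_x\pm iB_y$ are three independent parameters. The conserved charges are
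\begin{equation}
R_k=\vec B\cdot\vec S_k+\sum_{j\ne k}\frac{\vec S_k\cdot\vec S_j}{\epsilon_{kj}}.
\end{equation}
In terms of the projector $n_k=S_k^+S_k^-=S_k^z+\frac12$ and the operator $P_{kj}$ which exchanges spins $k$ and $j$, one has
\begin{equation}
2\vec B\cdot\vec S_k=B_z(2n_k-1)+B^+S_k^-+B^-S_k^+,\qquad 2\vec S_k\cdot\vec S_j=P_{kj}-\tfrac12 .
\label{dictionary}
\end{equation}

It is classical \cite{gaudin,sklyanin} that $[R_j,R_k]=0$, and we recall the reason. The field contributes a multiple of $[\vec B\cdot(\vec S_j+\vec S_k),P_{jk}]=0$. For each third spin $l$, any one of $P_{jk},P_{jl},P_{kl}$ commutes with the sum of the other two, so this spin contributes a multiple of
\[
\left[\frac{P_{jk}}{\epsilon_{jk}}+\frac{P_{jl}}{\epsilon_{jl}},\frac{P_{jk}}{\epsilon_{kj}}+\frac{P_{kl}}{\epsilon_{kl}}\right]
=\frac{\epsilon_{jl}-\epsilon_{kl}-\epsilon_{jk}}{\epsilon_{jk}\,\epsilon_{jl}\,\epsilon_{kl}}\,[P_{jk},P_{kl}]=0 .
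\]

A common eigenstate of the $R_k$ is also an eigenstate of the transfer matrix, which equals $\vec B^{\,2}+\sum_k\big[2R_k(u-\epsilon_k)^{-1}+\frac34(u-\epsilon_k)^{-2}\big]$. We can therefore work with the charges alone.

\section{Eigenstates in an arbitrary field}

Let $\ket\Omega=\ket{\downarrow\dots\downarrow}$. For Bethe roots $\lambda_1,\dots,\lambda_M\in\mathbb{C}\setminus\{\epsilon_1,\dots,\epsilon_N\}$, define
\begin{equation}
\ket\psi=\prod_{p=1}^M S^+(\lambda_p)\ket\Omega,\qquad S^+(u)=B^++\sum_{i=1}^N\frac{S_i^+}{u-\epsilon_i},
\label{state}
\end{equation}
together with the numbers
\begin{equation}
\Lambda_k=\sum_{p=1}^M\frac1{\epsilon_k-\lambda_p},\qquad
r_k=-\frac{B_z}2+\frac14\sum_{j\ne k}\frac1{\epsilon_{kj}}-\frac{\Lambda_k}2 .
\label{eigenvalue}
\end{equation}

\medskip\noindent
{\bf Theorem} (Faribault and Tschirhart \cite{FT}). {\it Let $M=N$, and let the roots be distinct and obey the Bethe equations
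\begin{equation}
\Gamma_p\equiv-B_z+\frac12\sum_{i=1}^N\frac1{\lambda_p-\epsilon_i}+\sum_{q\ne p}\frac1{\lambda_q-\lambda_p}
=-\frac{B^+B^-}2\,\frac{\prod_{i=1}^N(\epsilon_i-\lambda_p)}{\prod_{q\ne p}(\lambda_q-\lambda_p)}
\label{bethe}
\end{equation}
for $p=1,\dots,N$. Then $R_k\ket\psi=r_k\ket\psi$ for every $k$.}

\medskip
The case of interest is $B^+\ne0$, where $\braket\Omega\psi=(B^+)^M$ guarantees that the state is not zero. In that case we prove the following in this section, for any number $M$ of roots, distinct or not: $R_k\ket\psi=r_k\ket\psi$ holds for every $k$ if and only if the quadratic Bethe equations
\begin{equation}
F_k\equiv\Lambda_k^2+2B_z\Lambda_k-\sum_{j\ne k}\frac{\Lambda_k-\Lambda_j}{\epsilon_{kj}}=B^+B^-,\qquad k=1,\dots,N,
\label{quadratic}
\end{equation}
are satisfied. The case $B^+=0$ will follow as a limit. Section 4 shows that (\ref{bethe}) and (\ref{quadratic}) are equivalent for $N$ distinct roots.

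\subsection{Action of the conserved charges}
\label{action}

Bethe states of this kind have been handled in several ways. In \cite{FT}, following \cite{TF,claeys}, the full off-shell action of each charge is expanded on the spin basis. The coefficient with one flipped spin gives the Bethe equations. Every other coefficient, a sum over ordered subsets of the roots, is then shown to vanish by an iterated resummation and a family of interpolation identities. The modified ABA, as developed by Cramp\'e for open XXZ Gaudin models \cite{crampe} and by Belliard, Slavnov and Vallet for the twisted XXX chain \cite{BSV}, has a shorter second step, namely a sum of residues involving the inverse of the creation operator. It still requires the full off-shell action, as well as control of the poles of this inverse.

A different route starts from quadratic identities between the charges themselves. From these, Links \cite{links} obtained equations equivalent to (\ref{bethe}) for the spectrum, while building eigenstates by the ABA. Faribault and Dimo \cite{FD} used such identities to write eigenprojectors as determinants, with no reference to the product form (\ref{state}).

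We keep from \cite{FT,TF,claeys} the idea of treating each charge separately and looking at its one-flip coefficient. The variables $\Lambda_k$ and their quadratic equations go back to \cite{babelon,solver}. The step which, to our knowledge, is new is the use of commutativity in section \ref{sufficiency}.

By (\ref{dictionary}) and (\ref{eigenvalue}), the commuting operators $A_k=2(R_k-r_k)$ are
\begin{equation}
A_k=\Lambda_k+2B_zn_k+B^+S_k^-+B^-S_k^++\sum_{j\ne k}\frac{P_{kj}-1}{\epsilon_{kj}},
\label{A}
\end{equation}
and we must decide when the unwanted terms $\ket{w_k}=A_k\ket\psi$ all vanish. We first multiply (\ref{A}) on the left by $S_k^+$. We have $S_k^+n_k=(S_k^+)^2=0$, and also $S_k^+(P_{kj}-1)=S_j^+n_k-S_k^+n_j$, as one sees on the four states of the two spins. Hence
\begin{equation}
S_k^+A_k=\Lambda_kS_k^++D_k,\qquad D_k=B^+n_k+\sum_{j\ne k}\frac{S_j^+n_k-S_k^+n_j}{\epsilon_{kj}} .
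\label{D}
\end{equation}
Since $[n_i,S^+(u)]=S_i^+/(u-\epsilon_i)$ and $(S_k^+)^2=0$,
\begin{equation}
[D_k,S^+(u)]=\frac{B^+S_k^+}{u-\epsilon_k}+\sum_{j\ne k}\frac{S_k^+S_j^+}{\epsilon_{kj}}\left(\frac1{u-\epsilon_k}-\frac1{u-\epsilon_j}\right)
=\frac{S_k^+}{u-\epsilon_k}\,S^+(u).
\label{commutator}
\end{equation}
All raising operators commute and $D_k\ket\Omega=0$, so the Leibniz rule gives $D_k\ket\psi=-\Lambda_kS_k^+\ket\psi$. For arbitrary roots we therefore have
\begin{equation}
S_k^+A_k\ket\psi=0,\qquad k=1,\dots,N.
\label{half}
\end{equation}
In words, spin $k$ points up in $\ket{w_k}$.

\subsection{Finding the quadratic Bethe equations}
\label{finding}

The simplest state in which spin $k$ points up is $\ket k=S_k^+\ket\Omega$. From (\ref{A}) and $\bra kS_k^-=0$,
\[
\bra kA_k=(\Lambda_k+2B_z)\bra k+B^-\bra\Omega-\sum_{j\ne k}\frac{\bra k-\bra j}{\epsilon_{kj}} .
\]
The only amplitudes needed are thus $\braket\Omega\psi=(B^+)^M$ and $\braket j\psi=-(B^+)^{M-1}\Lambda_j$, both of which can be read off (\ref{state}). They give
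\begin{equation}
\braket k{w_k}=(B^+)^{M-1}\left(B^+B^--F_k\right).
\label{oneflip}
\end{equation}
For $B^+\ne0$, the quadratic equations (\ref{quadratic}) therefore say exactly that $\braket k{w_k}=0$ for every $k$. In particular, they are necessary.

\subsection{Sufficiency of the quadratic Bethe equations}
\label{sufficiency}

Let $B^+\ne0$, assume (\ref{quadratic}), and suppose that the $\ket{w_k}$ are not all zero. Let $m$ be the smallest number of up spins which occurs in any of them, and let $\ket{v_k}$ be the part of $\ket{w_k}$ with exactly $m$ up spins. At least one $\ket{v_k}$ is then non-zero.

Because the charges commute, $A_j\ket{w_k}=A_k\ket{w_j}$. The only term of (\ref{A}) which lowers the number of up spins is $B^+S_k^-$. Keeping the part of this equality with $m-1$ up spins, and dividing by $B^+$, we get
\begin{equation}
S_j^-\ket{v_k}=S_k^-\ket{v_j}.
\label{key}
\end{equation}
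For $j\ne k$, spin $k$ points up on the left, by (\ref{half}), and down on the right. Both sides must therefore vanish. Thus every spin $j\ne k$ points down in $\ket{v_k}$, which makes $\ket{v_k}$ a multiple of $\ket k$. But $\ket{w_k}$ has no component along $\ket k$, by (\ref{oneflip}). Hence $\ket{v_k}=0$ for every $k$, a contradiction. All the unwanted terms vanish, that is, $R_k\ket\psi=r_k\ket\psi$.

It remains to treat $B^+=0$, with $M=N$. Equations (\ref{quadratic}) contain $B^\pm$ only through their product, so they then also hold for the field with $(B^+,B^-)=(t,0)$ and the same $B_z$. Applying the result just proved for $t\ne0$ and letting $t\to0$ gives $R_k\ket\psi=r_k\ket\psi$ for $B^+=B^-=0$. The state is now a multiple of $\ket{\uparrow\dots\uparrow}$, which $S_k^+$ annihilates, so the same equation holds for every $B^-$.

\section{Correspondence between the two forms of the Bethe equations}

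The passage from (\ref{bethe}) to (\ref{quadratic}) is the usual partial fraction calculation \cite{FT,babelon,solver}. For distinct roots and $j\ne k$,
\[
\sum_p\sum_{q\ne p}\frac2{(\epsilon_k-\lambda_p)(\lambda_p-\lambda_q)}=\Lambda_k^2-\sum_p\frac1{(\epsilon_k-\lambda_p)^2},
\qquad
\sum_p\frac1{(\epsilon_k-\lambda_p)(\epsilon_j-\lambda_p)}=-\frac{\Lambda_k-\Lambda_j}{\epsilon_{kj}},
\]
where the first identity comes from symmetrising in $p$ and $q$. With the definition of $\Gamma_p$, they give
\begin{equation}
F_k=-2\sum_p\frac{\Gamma_p}{\epsilon_k-\lambda_p}.
\label{FGamma}
\end{equation}
If $M=N$ and (\ref{bethe}) holds, this becomes
\begin{equation}
F_k=B^+B^-\sum_{p=1}^N\frac{\prod_{i\ne k}(\lambda_p-\epsilon_i)}{\prod_{q\ne p}(\lambda_p-\lambda_q)}=B^+B^- .
\label{lagrange}
\end{equation}
Indeed, by Lagrange interpolation at the $N$ roots, the sum is the coefficient of $z^{N-1}$ in $\prod_{i\ne k}(z-\epsilon_i)$, which is $1$. Thus (\ref{bethe}) implies (\ref{quadratic}), and the theorem is proved.

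Conversely, (\ref{FGamma}) turns (\ref{quadratic}) into $N$ linear equations for the $\Gamma_p$. Their Cauchy matrix $1/(\epsilon_k-\lambda_p)$ is invertible, and by (\ref{lagrange}) the right-hand side of (\ref{bethe}) solves them. For $N$ distinct roots the two forms are therefore equivalent.

\section{Scalar products and completeness}

Equation (\ref{half}) also contains the determinant formulas of \cite{FT}, which are taken there from \cite{TF} (see also \cite{FS}). Let $B^+\ne0$, and let $\Lambda_1,\dots,\Lambda_N$ in (\ref{A}) now be arbitrary complex numbers. For $K\subset\{1,\dots,N\}$, let $\ket K$ be the basis state whose up spins are those in $K$. Using (\ref{D}), a vector $\sum_K(B^+)^{-|K|}c_K\ket K$ solves (\ref{half}) if and only if
\begin{equation}
c_K=\sum_{j\in K}c_{K\setminus j}\,J^K_{jk}\qquad\text{for all $K$ and all $k\in K$},
\label{recursion}
\end{equation}
where the matrix $J^K$, indexed by $K$, has the entries
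\[
J^K_{kk}=\sum_{j\in K\setminus k}\frac1{\epsilon_{kj}}-\Lambda_k,\qquad J^K_{jk}=\frac1{\epsilon_{jk}}\quad(j\ne k).
\]
The recursion fixes every $c_K$ from $c_\emptyset$, much as the conserved charges fix the wave function in the separation of variables of Maillet and Niccoli \cite{MN}.

It is solved by $c_K=\det J^K$, with $c_\emptyset=1$. To see this, replace row $l$ of $J^K$ by a row of ones, and subtract column $l$ from the other columns. Row $l$ is left with a single $1$, on the diagonal, and the entries with $j,k\ne l$ become $\epsilon_{jl}^{-1}J_{jk}^{K\setminus l}\epsilon_{kl}$. The determinant of this matrix is therefore $\det J^{K\setminus l}$. In other words, $\det J^{K\setminus l}$ is entry $l$ of the row vector $(1,\dots,1)\,\mathrm{adj}(J^K)$, and (\ref{recursion}) follows from the adjugate identity $\mathrm{adj}(J^K)\,J^K=(\det J^K)\,\mathrm{Id}$.

The solutions of (\ref{half}) are thus the multiples of $\ket\Lambda=\sum_K(B^+)^{-|K|}\det J^K\ket K$. Every Bethe state (\ref{state}), on or off shell, is such a solution for its own $\Lambda_k$, so that
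\begin{equation}
\braket K\psi=(B^+)^{M-|K|}\det J^K .
\end{equation}
For $M=N$ these are the overlaps with the canonical basis given in \cite{FT}. For $M=2N$ and $K=\{1,\dots,N\}$ one obtains the scalar product of a Bethe state with a dual one.

Sections \ref{finding} and \ref{sufficiency} used only (\ref{half}) and the ratios $\braket j\psi/\braket\Omega\psi=-\Lambda_j/B^+$. They therefore apply to $\ket\Lambda$, which is annihilated by all the $A_k$ exactly when (\ref{quadratic}) holds. Conversely, the eigenvalues $r_k$ of any common eigenstate define numbers $\Lambda_k$ through the second equation in (\ref{eigenvalue}). That eigenstate solves (\ref{half}), and so is a multiple of $\ket\Lambda$. For $B^+\ne0$, the solutions of (\ref{quadratic}) are consequently in one-to-one correspondence with the common eigenstates, up to normalisation. For real $\vec B$ and real $\epsilon_i$ the charges are Hermitian, and these states form a basis. We do not claim that every solution comes from $N$ distinct roots; for completeness in terms of roots at generic parameters, see \cite{links}.

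\section{Conclusion}

The Bethe ansatz for the spin-1/2 rational Gaudin magnet in an arbitrary field follows from the commutator (\ref{commutator}), the matrix element (\ref{oneflip}) and the comparison of spin directions in (\ref{key}). The quadratic Bethe equations appear first, and the inhomogeneous equations for the roots are a rewriting of them. The in-plane field, which is the obstacle in the usual ABA, is what makes this argument work: it gives each charge a lowering term acting on its own spin only, and commutativity then disposes of every coefficient with more than one flipped spin.

\end{document}
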